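\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of stability for the JMGT equation]{A short proof of the stable determination of coefficients for the third-order nonlinear acoustic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Qiu, Zheng and Zhou proved that the Dirichlet-to-Neumann map of the Jordan--Moore--Gibson--Thompson equation determines the friction, the weak damping and the potential with H\"older stability under the foliation condition, and also the nonlinear coefficient when the diffusivity is constant. We give a short proof of both results. All four coefficients are recovered from one inequality, which uses only Gaussian beams of the lowest order. For the nonlinear coefficient, a beam is paired with a fixed solution that is positive along every ray. The proof also covers the nonlinear coefficient for variable diffusivity, and it does not require the coefficients to agree on the boundary.
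\end{abstract}
\maketitle

\section{Introduction and preliminaries}

This paper concerns a stability theorem of Fu, Qiu, Zheng and Zhou \cite{FQZZ} for the Jordan--Moore--Gibson--Thompson (JMGT) equation, a model of intense ultrasound in media with thermal relaxation. Our purpose is to simplify its proof. The simpler argument also gives a stronger statement.

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\nu$. Write $\Omega_T=(0,T)\times\Omega$ and $\Gamma_T=(0,T)\times\Gamma$. We consider
\begin{equation}\label{eq:main}
\begin{cases}
Lu=\partial_t^2(\xi u^2)&\text{in }\Omega_T,\\
u=f&\text{on }\Gamma_T,\\
u(0)=\partial_tu(0)=\partial_t^2u(0)=0&\text{in }\Omega,
\end{cases}
\qquad
L=\partial_t^3+\alpha\partial_t^2-b\Delta\partial_t-c^2\Delta+\lambda\partial_t+q.
\end{equation}
All coefficients are real, smooth on $\Ob$ and independent of $t$. The diffusivity $b>0$ and the sound speed $c$ are known. The unknowns are the friction $\alpha$, the weak damping $\lambda$, the potential $q$ and the nonlinear coefficient $\xi$.

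\subsection{Formulation of the inverse problem}
For an integer $k\ge0$, let
\[
X^k=\{w\in H^k((-\infty,T)\times\Omega):\ w=0\text{ for }t<0\},
\]
with the Sobolev norm $\|\cdot\|_k$. Thus $\|\cdot\|_0$ is the norm of $L^2(\Omega_T)$. Fix an integer $m>n+1$, so that $X^m$ is an algebra embedded in $L^\infty$. Let $\D$ be the space of smooth functions on $(-\infty,T]\times\Gamma$ that vanish for $t\le0$, and put $\|f\|_\D=\|f\|_{C^{m+1}}$.

For small real $f\in\D$, problem \eqref{eq:main} has a unique small solution $u\in X^m$ (see Section~\ref{sec:forward}). The Dirichlet-to-Neumann (DN) map is
\[
\Lambda f=\mathcal Bu:=(b\,\partial_\nu\partial_tu+c^2\partial_\nu u)|_{\Gamma_T}.
\]
The problem is to estimate the difference of two sets of coefficients $(\alpha_j,\lambda_j,q_j,\xi_j)$, $j=1,2$, by the difference of their DN maps $\Lambda_j$. The coefficients belong to the class
\[
\mathcal U_K(M_0)=\{p\in C^\infty(\Ob;\R):\ \|p\|_{C^K(\Ob)}\le M_0\}.
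\]

\subsection{Main assumptions and results}
Let $g=b^{-1}dx^2$, and let $\diam_g\Omega$ be the supremum of the lengths of the $g$-geodesics in $\Omega$.

\smallskip
\noindent\textbf{Assumption (A).} The second fundamental form of $\Gamma$ in the metric $g$ is positive definite, and $(\Ob,g)$ satisfies the foliation condition, that is, it carries a smooth strictly convex function.
\smallskip

This is the foliation condition of \cite{PSUZ,Bohr}, and it is the form in which the condition is used in \cite[Section 6.1]{FQZZ}. Conjugate points are allowed.

\begin{theorem}[Stable determination of $\alpha,\lambda,q,\xi$]\label{thm:main}
Let $n\ge3$, let {\rm(A)} hold and let $T>\diam_g\Omega$. There is an integer $K$ such that, for every $M_0>0$ and every sufficiently small $\epsilon_0>0$, there are $C>0$ and $\mu\in(0,1)$ with the following property. If $c,\alpha_j,\lambda_j,q_j,\xi_j\in\mathcal U_K(M_0)$ for $j=1,2$, $\delta>0$, and
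\begin{equation}\label{eq:data}
\|\Lambda_1f-\Lambda_2f\|_{L^2(\Gamma_T)}\le\delta\quad\text{for all real }f\in\D\text{ with }\|f\|_\D\le\epsilon_0,
\end{equation}
then
\[
\|\alpha_2-\alpha_1\|_{L^\infty(\Omega)}+\|\lambda_2-\lambda_1\|_{L^\infty(\Omega)}+\|q_2-q_1\|_{L^\infty(\Omega)}+\|\xi_2-\xi_1\|_{L^\infty(\Omega)}\le C\delta^\mu .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains Theorems 1.1 and 1.2 of \cite{FQZZ}. The first of these estimates $\alpha,\lambda,q$ under (A), assuming $\alpha_1=\alpha_2$ on $\Gamma$. The second adds $\xi$, assuming also that $\xi_1=\xi_2$ on $\Gamma$, $b$ is constant, $\Gamma$ is strictly convex and $\sqrt b\,T>\diam\Omega$. In that case $|x|^2$ is strictly convex and $T>\diam_g\Omega$.

The data in \cite{FQZZ} fill a ball in a norm dominated by that of $C^{s+2}$, for a fixed $s>n+1$. The solutions there are the unique small ones in $\bigcap_{k\le s+2}C^k([0,T];H^{s+2-k}(\Omega))$, a space in which $X^{s+3}$ embeds. Hence, for $m=s+3$ and a smaller $\epsilon_0$, our DN map is a restriction of theirs, and their hypothesis implies \eqref{eq:data}.
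\end{remark}

Constants in $\lesssim$ and $O(\cdot)$ depend only on $\Omega,b,T,m,M_0,\epsilon_0$. In particular, they are independent of $\delta$, of the geodesic, and of the large parameters $\sigma,\tau$ below. The estimates involve a fixed finite number of derivatives of the coefficients, and $K$ is taken larger than this number. We may assume $\delta\le1$ and $\epsilon_0\le1$.

\subsection{Related literature}
The closest work is \cite{FQZZ}. From it we keep the order $\alpha,\lambda,q,\xi$ of recovery and the reduction to Bohr's stability theorem for ray transforms \cite{Bohr}, which builds on \cite{UV,PSUZ}. That theorem is the only result beyond textbook material that we use. Uniqueness for the JMGT equation on manifolds is studied in \cite{QXYZ1,QXYZ2}. For the Westervelt equation, uniqueness and stability were obtained through weighted ray transforms in \cite{AUZ} and \cite{Wendels}. A similar successive recovery for a Euclidean semilinear wave equation appears in \cite{BKV}. Balancing the size of the data against the measurement error follows \cite{LLPT}.

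The proof in \cite{FQZZ} uses high-order Gaussian beams in Fermi coordinates, exact adjoint solutions, and a splitting into grazing and non-grazing rays. It then treats $\xi$ by a second high-order construction, of geometric optics type. Three observations replace these steps.

First, $L$ commutes with $\partial_t$ and its inverse gains two derivatives. For this reason a beam with quadratic phase and a single amplitude suffices, even for $q$, and the adjoint beam is needed only as a test function. Such beams are classical \cite{Ralston,KKL}, and they were used for stability estimates in \cite{Waters}.

Second, Bohr's theorem accepts any smooth nonvanishing weight, so the weights need not be simplified. As for the integrating factors in \cite{Bohr}, we make them smooth by starting from a slightly larger domain. One estimate then covers all rays.

Third, the product of a beam with a fixed smooth solution is as easy to control as the beam itself. To recover $\xi$, it is enough to find one such solution that does not vanish along the rays. The idea is related to linearization at a nonzero solution \cite{Isakov,QXYZ2} and to pump--probe imaging in acoustics \cite{ISL}. We build the solution from a real exponential, as in the enclosure method \cite{Ikehata}. Its lower bound is of the type found by Varadhan \cite{Varadhan}, and we prove it by a gradient estimate in the manner of Li and Yau \cite{LY}.

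Section~\ref{sec:ray} contains the geometry and Section~\ref{sec:forward} the forward problem. The beams are built in Section~\ref{sec:beams}, and the main inequality is derived in Section~\ref{sec:lin}. Section~\ref{sec:proof} proves the theorem.

\section{Geodesic ray transform and the foliation condition}\label{sec:ray}

Let $S\Ob$ be the unit sphere bundle of $g$. For a weight $W:S\Ob\to\mathbb C$ and a maximal unit-speed geodesic $\gamma:[t_-,t_+]\to\Ob$, set
\[
I_Wp(\gamma)=\int_{t_-}^{t_+}W(\gamma(t),\dot\gamma(t))\,p(\gamma(t))\,dt .
\]
The following is the scalar, full-data case of \cite[Theorem 5.1]{Bohr}.

\begin{theorem}[Bohr]\label{thm:bohr}
Let $n\ge3$ and let {\rm(A)} hold. There is an integer $k_0$ such that, for every smooth nowhere vanishing $W:S\Ob\to\mathbb C$ and every $p\in C^\infty(\Ob)$,
\[
\|p\|_{L^2(\Omega)}\le C_W\|p\|_{C^2(\Ob)}^{1-\mu_W}\|I_Wp\|_{L^2}^{\mu_W}.
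\]
The last norm is taken over the inward unit vectors at $\Gamma$, with their Riemannian volume. Here $\mu_W\in(0,1)$, and $C_W$ and $1/\mu_W$ are bounded in terms of $\|W\|_{C^{k_0}}$ and $\|1/W\|_{L^\infty}$.
\end{theorem}

Call a smooth weight \emph{admissible} if $\|W\|_{C^{k_0}}+\|1/W\|_{L^\infty}\lesssim1$. Since $\|p\|_{C^m}\lesssim\|p\|_{L^2}^{1/2}\|p\|_{H^{2m+2n}}^{1/2}$, there is $\mu_1\in(0,1)$ such that
\begin{equation}\label{eq:bohr}
\|p\|_{C^m(\Ob)}\lesssim\sup_\gamma|I_Wp(\gamma)|^{\mu_1}\qquad\text{for admissible }W\text{ and }p\in\mathcal U_K(2M_0).
\end{equation}

Extend $b$ to a smooth positive function on $\R^n$ that is constant near infinity. Extend the other coefficients smoothly, with uniform $C^K$ bounds. Let $r$ be the signed $g$-distance to $\Gamma$, negative in $\Omega$. For small $h>0$, put $\Omega'=\{r<h\}$. A \emph{ray} is a unit-speed geodesic $\gamma:[0,\ell]\to\overline{\Omega'}$ that meets $\Ob$ and touches $\partial\Omega'$ exactly at its two endpoints.

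\begin{lemma}\label{lem:geom}
One can fix $h>0$ so that the following hold.
\begin{itemize}
\item[(i)] Each $(x,\theta)\in S\Ob$ equals $(\gamma(t),\dot\gamma(t))$ for a unique ray $\gamma$ and a unique time $t=t(x,\theta)$. This time and $(\gamma(0),\dot\gamma(0))$ are smooth functions of $(x,\theta)$.
\item[(ii)] Every ray has $\ell<T$, and $\gamma^{-1}(\Ob)$ is an interval $[t_-,t_+]$ with $t_-\ge h$.
\item[(iii)] For every ray and every $s>0$, the set $\{t:\dist(\gamma(t),\Gamma)\le s\}$ has measure $O(s^{1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho=r+r^2$. On $\Gamma$ its Hessian is $\operatorname{Hess}_gr+2\,dr\otimes dr$, which is positive definite by (A). Hence there is $c_0>0$ such that, for all small $h$, the function $\phi=\rho\circ\gamma$ satisfies $\phi''\ge2c_0$ whenever a unit-speed geodesic $\gamma$ is in the collar $\{|r|\le h\}$. In particular, $\phi$ has no local maximum there.

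The geodesic through $(x,\theta)$ stays in $\Ob$ on a maximal interval $[t_-,t_+]$. It lies in $\Omega$ for $t_-<t<t_+$, so $t_+-t_-\le\diam_g\Omega$. We have $\phi(t_+)=0$ and $\phi'(t_+)\ge0$. Therefore $\phi'>0$ and $\phi\ge c_0(t-t_+)^2$ from then on, until the geodesic reaches $\partial\Omega'$. It does so transversally, after a time between $h$ and $(2h/c_0)^{1/2}$. The same holds backwards from $t_-$. This gives (ii) for small $h$, and (i) follows by the implicit function theorem.

For (iii) we may take $s<h$. Every component of $\{t:r(\gamma(t))>-h\}$ contains $0$ or $\ell$, since otherwise $\phi$ would have a local maximum in it. Thus there are at most two components. In each, $|\phi'|\le\sqrt s$ on an interval of length at most $\sqrt s/c_0$. On each of the at most two remaining pieces $\phi$ is monotone with $|\phi'|>\sqrt s$, so $|\phi|\le2s$ holds for a time at most $4\sqrt s$. This proves (iii), because $|\rho|\le2|r|$ in the collar and $g$ is comparable to the Euclidean metric.
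\end{proof}

\section{Well-posedness of the forward problem}\label{sec:forward}

For $\Re\tau\ge1$ we have $|b\tau+c^2|\ge b|\tau|$ and
\begin{equation}\label{eq:V}
L(e^{\tau t}\phi(x))=e^{\tau t}(b\tau+c^2)(-\Delta+V_\tau)\phi,\qquad
V_\tau:=\frac{\tau^3+\alpha\tau^2+\lambda\tau+q}{b\tau+c^2}=\frac{\tau^2}{b}+O(|\tau|).
\end{equation}
The error estimate holds in $C^k(\Ob)$ for each fixed $k\le K$.

\begin{proposition}\label{prop:linear}
There is a linear operator $L^{-1}$, mapping $X^k$ to $X^{k+2}$ for every $k\ge0$, such that $w=L^{-1}G$ satisfies $Lw=G$, $w|_{\Gamma_T}=0$ and
\begin{equation}\label{eq:energy}
\|w\|_{k+2}\lesssim\|G\|_k\qquad(k\le K).
\end{equation}
Moreover, $w=L^{-1}Lw$ for every $w\in X^3$ with $w|_{\Gamma_T}=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:V}, there is $\tau_0\lesssim1$ such that, for $\Re\tau\ge\tau_0$ and $\phi\in H_0^1(\Omega)$,
\[
\Re\Big(\bar\tau\int_\Omega\big(|\nabla\phi|^2+V_\tau|\phi|^2\big)dx\Big)\ge\|\nabla\phi\|_{L^2}^2+|\tau|^2\|\phi\|_{L^2}^2 .
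\]
Extend $G$ past $t=T$ by reflection and cutoff, and let $\hat G(\tau)$ be its Laplace transform in $t$. By the Lax--Milgram lemma, $(-\Delta+V_\tau)\phi=\hat G/(b\tau+c^2)$ has a unique solution $\phi\in H_0^1(\Omega)$. It is holomorphic in $\tau$, and
\[
|\tau|^2\|\phi\|_{L^2}+|\tau|\,\|\phi\|_{H^1}\lesssim\|\hat G\|_{L^2}.
\]
Elliptic regularity gives $\|\phi\|_{H^{j+2}}\lesssim|\tau|^2\|\phi\|_{H^j}+\|\hat G\|_{H^j}$. By induction on $j$,
\[
\sum_{j\le k+2}|\tau|^{k+2-j}\|\phi\|_{H^j}\lesssim\sum_{j\le k}|\tau|^{k-j}\|\hat G\|_{H^j}.
\]
By the Paley--Wiener and Plancherel theorems, $\phi$ is the transform of a solution $w$ that vanishes for $t<0$ and satisfies \eqref{eq:energy}. For $k>K$ the same argument applies, with constants depending on higher derivatives of the coefficients.

By translation, a source supported in $t\ge T$ gives a solution supported in $t\ge T$. Hence $w|_{t<T}$ does not depend on the extension of $G$. For the last assertion, extend $w$ by reflection and cutoff, and use uniqueness for the elliptic problem.
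\end{proof}

In particular, $L^{-1}$ preserves smoothness and commutes with $\partial_t$ on smooth sources. For $f\in\D$, extend $f$ along normals and cut off to obtain a smooth function $\tilde f$. Then $v_f=\tilde f-L^{-1}L\tilde f$ is the unique solution in $X^3$ of $Lv=0$, $v|_{\Gamma_T}=f$. It is smooth, and $\|v_f\|_m\lesssim\|f\|_\D$.

Since $X^m$ is an algebra, \eqref{eq:energy} shows that $u\mapsto v_f+L^{-1}\partial_t^2(\xi u^2)$ is a contraction of a small ball in $X^m$ when $\|f\|_\D$ is small. Its fixed point is the small solution of \eqref{eq:main}, and
\begin{equation}\label{eq:nonlinear}
\|u\|_m\lesssim\|f\|_\D,\qquad\|u-v_f\|_m\lesssim\|f\|_\D^2 .
\end{equation}

From now on, $L_j$ is the operator with coefficients $\alpha_j,\lambda_j,q_j$, and $v_f$ always refers to $L_2$.

\section{Construction of Gaussian beam solutions}\label{sec:beams}

Fix a ray $\gamma$, and write $z=x-\gamma(t)$ in Euclidean coordinates. The dot product below is bilinear.

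\subsection{Construction of the phase function}
Let $H(x,\eta)=(b(x)\,\eta\cdot\eta)^{1/2}$ and $\eta(t)=\dot\gamma(t)/b(\gamma(t))$. Along $(\gamma,\eta)$ we have $H=1$, $\dot\gamma=H_\eta$ and $\dot\eta=-H_x$. Solve the linear matrix system
\[
\dot Y=H_{\eta x}Y+H_{\eta\eta}Z,\qquad \dot Z=-H_{xx}Y-H_{x\eta}Z,\qquad Y(0)=I,\quad Z(0)=iI .
\]
Differentiation shows that the identities $Y^{\mathsf T}Z=Z^{\mathsf T}Y$ and $Y^*Z-Z^*Y=2iI$ are preserved in time. The second gives $|e|^2\le|Ye|\,|Ze|$ for $e\in\mathbb C^n$, so $Y$ has a uniformly bounded inverse. It follows that $A=ZY^{-1}$ is symmetric, that $\Im A=(YY^*)^{-1}\gtrsim I$, and that
\[
\dot A+H_{xx}+H_{x\eta}A+AH_{\eta x}+AH_{\eta\eta}A=0 .
\]
Put $\varphi(t,x)=\eta(t)\cdot z+\frac12A(t)z\cdot z$. Then
\[
-\varphi_t=1+(H_x+AH_\eta)\cdot z-\tfrac12\dot Az\cdot z .
\]
The right side is the second-order Taylor polynomial of $H(\gamma+z,\eta+Az)=H(x,\nabla\varphi)$ at $z=0$. Therefore
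\begin{equation}\label{eq:phase}
\varphi_t=-1+O(|z|),\qquad \varphi_t^2-b\,\nabla\varphi\cdot\nabla\varphi=O(|z|^3),\qquad \Im\varphi\gtrsim|z|^2 .
\end{equation}

\subsection{Construction of the amplitude function}
Let $P$ be either $L_2$ or $-L_1^*$, where
\[
L_1^*y=-\partial_t^3y+\alpha_1\partial_t^2y+\Delta(b\,\partial_ty)-\Delta(c^2y)-\lambda_1\partial_ty+q_1y .
\]
In both cases $P=\partial_t^3-b\Delta\partial_t$ plus terms of order at most two. Let $P_2(x,\cdot)$ be the quadratic form obtained from the second-order terms by replacing derivatives with variables. Set
\[
\kappa=3\varphi_t\varphi_{tt}-b\varphi_t\Delta\varphi-2b\nabla\varphi\cdot\nabla\varphi_t+P_2(x,d\varphi),\qquad
a(t)=\exp\Big(-\frac12\int_0^t\kappa(s,\gamma(s))\,ds\Big).
\]
Fix a real $\chi\in C_c^\infty(\R^n)$, equal to $1$ near $0$ and supported in a ball about $0$ of radius less than $\dist(\partial\Omega',\Omega)$. For $\sigma\ge1$, the beam is
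\[
U=\sigma^{n/4}\chi(z)\,a(t)\,e^{i\sigma\varphi},\qquad 0\le t\le\ell,\quad x\in\Ob .
\]
It vanishes for $t$ near $0$ and near $\ell$, so it extends smoothly by zero to all $t$.

\begin{lemma}\label{lem:beam}
We have $\|U\|_0\lesssim1$, and
\[
\|(-i\sigma)^{-j}\partial_t^jU-U\|_0\lesssim\sigma^{-1/2}\quad(0\le j\le4),\qquad
\|\partial_t^jPU\|_0\lesssim\sigma^{j+3/2}\quad(0\le j\le2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:phase}, $\sigma^{n/4}|z|^ke^{i\sigma\varphi}$ has norm $O(\sigma^{-k/2})$ in $L^2((0,\ell)\times\R^n)$. Together with $\varphi_t=-1+O(|z|)$, this gives the first two bounds.

Next, $PU=\sigma^{n/4}e^{i\sigma\varphi}\sum_{l=0}^3(i\sigma)^lE_l$, where the $E_l$ are independent of $\sigma$ and have bounded derivatives. Where $\chi=1$,
\[
E_3=\varphi_t(\varphi_t^2-b\nabla\varphi\cdot\nabla\varphi)\,a,\qquad
E_2=(3\varphi_t^2-b\nabla\varphi\cdot\nabla\varphi)\,\dot a+\kappa a .
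\]
Thus $E_3=O(|z|^3)$. Also $E_2=O(|z|)$, since $E_2=2\dot a+\kappa a=0$ at $z=0$. Applying $\partial_t$ raises the degree in $\sigma$ by one. The two leading coefficients become $\varphi_tE_3$ and $\partial_tE_3+\varphi_tE_2$, which are again $O(|z|^3)$ and $O(|z|)$. Hence
\[
|\partial_t^jPU|\lesssim\sigma^{j}(\sigma^3|z|^3+\sigma^2|z|+\sigma)\,\sigma^{n/4}|e^{i\sigma\varphi}|,
\]
and the last bound follows.
\end{proof}

We write $u_\sigma,a$ for the beam and amplitude of $L_2$, and $y_\sigma,a_*$ for those of $-L_1^*$. The two beams have the same phase.

\subsection{Exact solutions}
We correct the beam $u_\sigma$ and then differentiate twice in time.

\begin{lemma}\label{lem:exact}
There is $f_\sigma\in\D$ with $\|f_\sigma\|_\D\lesssim\sigma^{m+1+n/4}$ such that $v_\sigma:=v_{f_\sigma}$ satisfies
\begin{equation}\label{eq:exact}
\|(-i\sigma)^{-j}\partial_t^jv_\sigma-u_\sigma\|_0\lesssim\sigma^{-1/2},\qquad j=0,1,2 .
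\end{equation}
\end{lemma}

\begin{proof}
Let $R=L_2^{-1}L_2u_\sigma$ and $v_\sigma=(-i\sigma)^{-2}\partial_t^2(u_\sigma-R)$. Then $L_2v_\sigma=0$, and the boundary value $f_\sigma=(-i\sigma)^{-2}\partial_t^2u_\sigma|_{\Gamma_T}$ has the stated size. By \eqref{eq:energy} with $k=0$ and Lemma~\ref{lem:beam},
\[
\|\partial_t^{j+2}R\|_0\lesssim\|\partial_t^jL_2u_\sigma\|_0\lesssim\sigma^{j+3/2}.
\]
Divide by $\sigma^{j+2}$, and apply Lemma~\ref{lem:beam} to $\partial_t^{j+2}u_\sigma$.
\end{proof}

\subsection{Concentration on the ray}
For $(x,\theta)\in S\Ob$, take the ray through $(x,\theta)$ and define
\[
W(x,\theta)=a(t)\overline{a_*(t)}\int_{\R^n}e^{-\Im A(t)z\cdot z}\,dz
=\pi^{n/2}a(t)\overline{a_*(t)}\,|\det Y(t)|,\qquad t=t(x,\theta).
\]
The equations for $Y,Z,a,a_*$ have the same initial values on every ray, and their coefficients depend smoothly on $(\gamma(0),\dot\gamma(0))$. By Lemma~\ref{lem:geom}(i), $W$ is smooth, with $\|W\|_{C^{k_0}}\lesssim1$. Since $Y^{-1}$ is bounded and $a,a_*$ are exponentials of bounded functions, $|W|\gtrsim1$. Thus $W$ is admissible. For a function $F$ on $\overline{\Omega_T}$, put
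\[
J_\gamma F=\int_{t_-}^{t_+}W(\gamma(t),\dot\gamma(t))\,F(t,\gamma(t))\,dt .
\]

\begin{lemma}\label{lem:conc}
If $\|F\|_{C^1(\overline{\Omega_T})}\lesssim1$, then $\int_{\Omega_T}Fu_\sigma\overline{y_\sigma}\,dx\,dt=J_\gamma F+O(\sigma^{-1/4})$ for every ray.
\end{lemma}

\begin{proof}
Extend $F$ by zero for $x\notin\Ob$, and let $\Phi(t,z)=\chi(z)^2F(t,\gamma(t)+z)$. The integral equals
\[
\int_{\R^n}\int_0^\ell\Phi(t,z)\,a(t)\overline{a_*(t)}\,\sigma^{n/2}e^{-\sigma\Im A(t)z\cdot z}\,dt\,dz .
\]
With $\Phi(t,0)$ in place of $\Phi(t,z)$, this is exactly $J_\gamma F$. The function $\Phi$ is bounded, and $|\Phi(t,z)-\Phi(t,0)|\lesssim|z|$ unless $\dist(\gamma(t),\Gamma)\le|z|$. By Lemma~\ref{lem:geom}(iii),
\[
\int_0^\ell|\Phi(t,z)-\Phi(t,0)|\,dt\lesssim|z|+|z|^{1/2}.
\]
Since $\Im A\gtrsim I$, integrating in $z$ against the Gaussian gives $O(\sigma^{-1/4})$.
\end{proof}

\section{Linearization method and an Alessandrini type inequality}\label{sec:lin}

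We list the differences of the coefficients in the order in which they will be recovered:
\[
(p_1,p_2,p_3,p_4)=(\alpha_2-\alpha_1,\ \lambda_2-\lambda_1,\ q_2-q_1,\ \xi_2-\xi_1),\qquad
\delta_j=\delta+\sum_{l<j}\|p_l\|_{C^m(\Ob)} .
\]
Then $\delta=\delta_1\le\dots\le\delta_5\lesssim1$. Put
\[
Q=L_2-L_1=p_1\partial_t^2+p_2\partial_t+p_3,\qquad \mathcal R=\mathcal BL_1^{-1}.
\]
The operator $\mathcal R$ sends a source to its boundary flux. By \eqref{eq:energy} and the trace theorem, it is bounded from $X^1$ to $L^2(\Gamma_T)$.

\subsection{Linearization of the nonlinear problem}
The data \eqref{eq:data} control the flux of two kinds of sources.

\begin{lemma}\label{lem:lin}
For all complex-valued $f,f'\in\D$,
\[
\|\mathcal RQv_f\|_{L^2(\Gamma_T)}\lesssim\delta^{1/2}\|f\|_\D,\qquad
\|\mathcal R\,\partial_t^2(p_4v_fv_{f'})\|_{L^2(\Gamma_T)}\lesssim\delta_4^{1/3}\|f\|_\D\|f'\|_\D .
\]
\end{lemma}

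\begin{proof}
By linearity and polarization, it suffices to treat real $f=f'$ with $\|f\|_\D\le1$. Write $v=v_f$. For $0<\varepsilon\le\epsilon_0$, let $u_1,u_2$ solve the two nonlinear problems with boundary value $\varepsilon f$. The difference $w=u_1-u_2$ vanishes on $\Gamma_T$ and satisfies
\[
L_1w=G:=Qu_2-\partial_t^2(p_4u_2^2)+\partial_t^2\big(\xi_1(u_1+u_2)w\big).
\]
Hence $\mathcal RG=\Lambda_1(\varepsilon f)-\Lambda_2(\varepsilon f)$ has norm at most $\delta$.

By \eqref{eq:nonlinear}, $u_j=O(\varepsilon)$ and $u_2=\varepsilon v+O(\varepsilon^2)$ in $X^m$. Thus $\|Qu_2\|_{m-2}\lesssim\varepsilon\delta_4$, and \eqref{eq:energy} gives $\|w\|_m\lesssim\varepsilon\delta_4+\varepsilon^2$. In $X^{m-2}\subset X^1$ we therefore have both
\[
G=\varepsilon Qv+O(\varepsilon^2)\qquad\text{and}\qquad G=-\varepsilon^2\partial_t^2(p_4v^2)+O(\delta_4+\varepsilon^3).
\]
Applying $\mathcal R$, we bound the two norms in the lemma by constant multiples of $\delta/\varepsilon+\varepsilon$ and $\delta_4/\varepsilon^2+\varepsilon$. Choose $\varepsilon$ to be a small constant times $\delta^{1/2}$ and $\delta_4^{1/3}$, respectively.
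\end{proof}

\subsection{An Alessandrini type inequality}
If a source is close to $Fu_\sigma$ and has small flux, then the ray integral of $F$ is small.

\begin{proposition}\label{prop:key}
Let $\|F\|_{C^1(\overline{\Omega_T})}\lesssim1$ and $G\in X^1$. For every ray $\gamma$ and every $\sigma\ge1$,
\begin{equation}\label{eq:key}
|J_\gamma F|\lesssim\sigma^{-1/4}+\|G-Fu_\sigma\|_0+\sigma^{n/4}\|\mathcal RG\|_{L^2(\Gamma_T)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $w=L_1^{-1}G\in X^3$. Multiply $L_1w=G$ by $\partial_t^2\overline{y_\sigma}$, which vanishes near $t=0$ and $t=T$, and integrate by parts. Since $w=0$ on $\Gamma_T$ and $L_1^*$ commutes with $\partial_t$,
\[
\int_{\Omega_T}G\,\partial_t^2\overline{y_\sigma}\,dx\,dt
=\int_{\Omega_T}\partial_t^2w\,\overline{L_1^*y_\sigma}\,dx\,dt
-\int_{\Gamma_T}(\mathcal RG)\,\partial_t^2\overline{y_\sigma}\,d\Gamma\,dt .
\]
We have $\|\partial_t^2w\|_0\lesssim\|G\|_0$ by \eqref{eq:energy}, and $|\partial_t^2y_\sigma|\lesssim\sigma^{2+n/4}$ pointwise. Lemma~\ref{lem:beam} gives $\|L_1^*y_\sigma\|_0\lesssim\sigma^{3/2}$ and $\|\sigma^{-2}\partial_t^2y_\sigma+y_\sigma\|_0\lesssim\sigma^{-1/2}$. Dividing the identity by $\sigma^2$, we obtain
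\[
\Big|\int_{\Omega_T}G\,\overline{y_\sigma}\,dx\,dt\Big|\lesssim\sigma^{-1/2}\|G\|_0+\sigma^{n/4}\|\mathcal RG\|_{L^2(\Gamma_T)} .
\]
Now write $G=Fu_\sigma+(G-Fu_\sigma)$, and use $\|u_\sigma\|_0+\|y_\sigma\|_0\lesssim1$ and Lemma~\ref{lem:conc}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $N=m+1+n/2$. We shall find, for $j=1,2,3,4$, an admissible weight $W_j$ such that
\begin{equation}\label{eq:step}
\sup_\gamma|I_{W_j}p_j(\gamma)|\lesssim\sigma^{-1/4}+\sigma^N\delta_j^{1/3}\qquad\text{for all }\sigma\ge1 .
\end{equation}
This implies the theorem. Indeed, the choice $\sigma=\max\{1,\delta_j^{-1/(6N)}\}$ makes the right side $O(\delta_j^{1/(24N)})$. By \eqref{eq:bohr}, $\|p_j\|_{C^m}\lesssim\delta_j^{\mu_2}$ with $\mu_2=\mu_1/(24N)$, and so $\delta_{j+1}\lesssim\delta_j^{\mu_2}$. After four steps,
\[
\sum_{j=1}^4\|p_j\|_{L^\infty(\Omega)}\le\delta_5\lesssim\delta^{\mu},\qquad\mu=\mu_2^4 .
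\]
It remains to prove \eqref{eq:step}.

\subsection{Stable determination of the linear coefficients $\alpha,\lambda$ and $q$}
For $j\in\{1,2,3\}$, take $W_j=W$, $F=p_j$ and
\[
G=(-i\sigma)^{j-3}Qv_\sigma=\sum_{l=1}^3(-i\sigma)^{j-l}p_l\,\big[(-i\sigma)^{l-3}\partial_t^{3-l}v_\sigma\big].
\]
By \eqref{eq:exact}, each bracket equals $u_\sigma+O(\sigma^{-1/2})$ in $L^2(\Omega_T)$. The terms with $l>j$ are therefore $O(\sigma^{-1})$, and those with $l<j$ are $O(\sigma^2\delta_j)$. Combining this with Lemmas~\ref{lem:exact} and~\ref{lem:lin}, we get
\[
\|G-Fu_\sigma\|_0\lesssim\sigma^{-1/2}+\sigma^2\delta_j,\qquad
\|\mathcal RG\|_{L^2(\Gamma_T)}\lesssim\sigma^{m+1+n/4}\delta^{1/2}.
\]
Since $J_\gamma F=I_Wp_j(\gamma)$, inequality \eqref{eq:key} gives \eqref{eq:step}.

\subsection{Stable determination of the nonlinear coefficient $\xi$}

\subsubsection{Construction of a positive solution}
Fix $\zeta\in C^\infty(\R;\R)$ with $\zeta=0$ for $t\le0$ and $\zeta=1$ for $t\ge h/2$.

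\begin{lemma}\label{lem:positive}
There is $\tau>0$, depending only on $\Omega,b,T,m,M_0$, such that the solution $v_0=v_{f_0}$ with boundary value $f_0=\zeta(t)e^{\tau t}$ satisfies
\[
v_0(t,\gamma(t))\ge1\qquad\text{for every ray }\gamma\text{ and every }t\in[t_-,t_+].
\]
\end{lemma}

\begin{proof}
Let $\tau$ be real and large, and let $V=V_\tau$ be given by \eqref{eq:V} for $L_2$. Then $V\gtrsim\tau^2$ and $\|V\|_{C^m}\lesssim\tau^2$. Let $\omega$ solve
\[
\Delta\omega=V\omega\ \text{ in }\Omega,\qquad\omega=1\ \text{ on }\Gamma .
\]
By the maximum principle, $0<\omega\le1$. Put $\psi=\log\omega$ and $S=|\nabla\psi|^2-V=-\Delta\psi$. We claim that $S\lesssim\tau$ on $\Ob$. It suffices to consider a point where $S$ attains a positive maximum.

If the point is interior, then $\nabla S=0$ there, and
\[
0\ge\Delta S=2|\nabla^2\psi|^2-2\nabla\psi\cdot\nabla S-\Delta V\ge\tfrac2nS^2-O(\tau^2).
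\]
Hence $S\lesssim\tau$.

Suppose that the point lies on $\Gamma$. Since $\psi\le0$ in $\Omega$ and $\psi=0$ on $\Gamma$, we have $\nabla\psi=\beta\nu$ with $\beta\ge0$, and $\nabla^2\psi(\nu,\nu)=\Delta\psi+O(\beta)$. Also $\beta^2=V+S\gtrsim\tau^2$, so $\partial_\nu V=O(\beta^2)$. Thus
\[
0\le\partial_\nu S=2\beta\,\nabla^2\psi(\nu,\nu)-\partial_\nu V=-2\beta S+O(\beta^2).
\]
This gives $S\lesssim\beta\lesssim\tau+\sqrt S$, and again $S\lesssim\tau$.

By the claim and \eqref{eq:V}, $\sqrt b\,|\nabla\psi|\le\tau+C$. Integrate along $\gamma$ from $\gamma(t_-)\in\Gamma$, using $|\dot\gamma|=\sqrt b$ and $t_-\ge h$. For $t\in[t_-,t_+]$ we obtain
\begin{equation}\label{eq:lower}
e^{\tau t}\omega(\gamma(t))\ge e^{\tau t-(\tau+C)(t-t_-)}\ge e^{\tau h-CT}.
\end{equation}

Finally, $v_0=\zeta e^{\tau t}\omega-L_2^{-1}G_0$, where $G_0=L_2(\zeta e^{\tau t}\omega)$. By \eqref{eq:V}, $G_0$ is supported in $0\le t\le h/2$. Elliptic regularity gives $\|\omega\|_{H^{k+2}}\lesssim\tau^2\|\omega\|_{H^k}+1$ for $k\le m$, so $\|\omega\|_{H^m}$ grows at most polynomially in $\tau$. Hence
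\[
\|L_2^{-1}G_0\|_{L^\infty}\lesssim\|G_0\|_{m-2}\lesssim\tau^{C}e^{\tau h/2}.
\]
Since $\zeta=1$ on $[t_-,t_+]$, comparison with \eqref{eq:lower} proves the lemma for a sufficiently large $\tau$.
\end{proof}

\subsubsection{End of the proof}
Now $\tau$ is fixed. Thus $\|f_0\|_\D\lesssim1$, and Proposition~\ref{prop:linear} with Sobolev embedding bounds $v_0$ in $C^{k_0+2}(\overline{\Omega_T})$. By Lemmas~\ref{lem:geom}(i) and~\ref{lem:positive}, the weight
\[
W_4(x,\theta)=W(x,\theta)\,v_0(t(x,\theta),x)
\]
is admissible. Take
\[
F=p_4v_0,\qquad G=(-i\sigma)^{-2}\partial_t^2(p_4v_0v_\sigma).
\]
Leibniz's rule and \eqref{eq:exact} give $\|G-Fu_\sigma\|_0\lesssim\sigma^{-1/2}$. Lemmas~\ref{lem:exact} and~\ref{lem:lin} give $\|\mathcal RG\|_{L^2(\Gamma_T)}\lesssim\sigma^{m+1+n/4}\delta_4^{1/3}$. Since $J_\gamma F=I_{W_4}p_4(\gamma)$, inequality \eqref{eq:key} gives \eqref{eq:step} for $j=4$. This proves Theorem~\ref{thm:main}.\qed

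\section{Conclusions}
The four coefficients are obtained from the single inequality \eqref{eq:key} by four choices of the source $G$. The strictly convex function and the restriction $n\ge3$ are needed only for Theorem~\ref{thm:bohr}. The rest of the argument uses the strict convexity of $\Gamma$, the bound $T>\diam_g\Omega$, and the time independence of the coefficients. As in \cite{FQZZ}, the H\"older exponent is not explicit, and the diffusivity and the sound speed must be known.

\end{document}
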